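\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\vn{\varepsilon}
\def\om{\omega}
\def\a{\alpha}
\def\b{\beta}
\def\K{\mathbb K}
\def\B{\mathfrak B}
\def\gr{\operatorname{gr}}
\def\tq{\widetilde q}

\begin{document}

\title[Pointed Hopf actions on central division algebras]
{Convex PBW-type Bases and Actions of Pointed Hopf Algebras on Central
Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cuadra and Etingof asked which finite-dimensional Hopf algebras act inner
faithfully on a central division algebra. We prove that every pointed Hopf
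algebra of dimension prime to $6$ does, and that the action can be chosen
Hopf--Galois. The same holds for every finite-dimensional pointed Hopf algebra
of Cartan type over an abelian group. The crucial points are the central
powers of root vectors in a convex PBW-type basis, and a rigidity argument
that carries Galois actions from a graded Hopf algebra to its cocycle
deformations. Neither of the primes $2$ and $3$ can be admitted. For
bosonizations of Nichols algebras of diagonal type we answer the question in
terms of the Dynkin diagram, apart from certain diagrams with labels of small
order.
\end{abstract}

\maketitle

\section{Introduction}

Every finite group is the Galois group of a field extension, and it is natural
to ask how far this remains true for finite-dimensional Hopf algebras. We work
over an algebraically closed field $\K$ of characteristic $0$. An action of a
Hopf algebra on an algebra is called \emph{inner faithful} if no nonzero Hopf
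ideal acts by zero. Fields have few such symmetries. Etingof and Walton showed
that a semisimple Hopf algebra acting inner faithfully on a field is a group
algebra \cite{EW1}, and that many pointed Hopf algebras have no such action
\cite{EW2}. The next rings to consider are the \emph{central division
algebras}, that is, the division $\K$-algebras of finite dimension over their
centers. Cuadra and Etingof \cite[Question 1.1]{CE} asked which
finite-dimensional Hopf algebras act inner faithfully on one of them. They
treated function algebras of finite groups and twisted group algebras, and
paid special attention to Hopf--Galois actions.

\medskip

Pointed Hopf algebras are the natural test class among the nonsemisimple ones.
Over abelian groups they have been classified in
\cite{AS, H1, An1, AG}: each is a \emph{lifting}, in fact a cocycle
deformation, of a bosonization $\B(V)\#\K G$ of a Nichols algebra of diagonal
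type. The closest earlier work on the question is that of Etingof and Negron
\cite{EN}. They constructed inner faithful actions on central division
algebras for the bosonizations of finite Cartan type, for small quantum groups
and some of their generalizations, for generalized Taft algebras, and for one
example of non-Cartan type. Arbitrary liftings and nonabelian groups are not
covered there. One difficulty is that the relations of a lifting are very
complicated in higher rank, so that an action can hardly be checked on
generators and relations.

\medskip

Our starting point is the construction of the restricted two-parameter quantum
group $\mathfrak u_{r,s}(G_2)$ by Hu and Wang \cite{HW}. They build a convex
PBW-type Lyndon basis, show that the $\ell$th powers of the root vectors are
central, and divide by the Hopf ideal that these powers generate. The method
goes back to De Concini and Kac \cite{DK}, and Angiono \cite{An2} extended it
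to all finite-dimensional Nichols algebras of diagonal type. We invert central
powers of the root vectors instead of setting them to zero. In Cartan type
this produces a central division algebra with a Galois action of a graded Hopf
algebra. The smash product of a Galois action is a simple algebra, so it has
no nontrivial formal deformations. We use this rigidity to move the action to
every lifting without writing down any of its relations.

\medskip

In this paper we answer the question of Cuadra and Etingof for all pointed
Hopf algebras of dimension prime to $6$: \emph{each of them has a Hopf--Galois
action on a central division algebra} (Theorem \ref{main}). The group of
group-like elements need not be abelian. When it is abelian and the braiding
is of Cartan type, no condition on the dimension is needed (Theorem
\ref{cartan}). The hypothesis on the primes is sharp. In particular, there is
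a pointed Hopf algebra whose dimension is a power of $3$ and which has no
inner faithful action on a central division algebra, although its associated
graded Hopf algebra has one (Theorem \ref{three}). For bosonizations of
diagonal type we give a sufficient condition and a necessary condition, which
agree unless two non-Cartan vertices are joined by an edge whose label has
order at most $25$ (Corollary \ref{iff}). We do not settle the question for
all pointed Hopf algebras. Those exceptional diagrams, general liftings of
non-Cartan type, and nonabelian groups of order divisible by $2$ or $3$ remain
open.

\medskip

The paper is arranged as follows. Section 2 collects the known results that we
use, including the convex PBW-type basis and its central elements. In Section
3 we construct Galois actions in the graded case of Cartan type and deform
them. In Section 4 we pass to arbitrary groups of order prime to $6$. Section
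5 deals with braidings of non-Cartan type, and Section 6 with the primes $2$
and $3$.

\section{Pointed Hopf algebras and the convex PBW-type basis}

We use Sweedler's notation without summation signs, and refer to \cite{M} for
general facts on Hopf algebras.

\subsection{Liftings of Nichols algebras}
Let $H$ be a finite-dimensional pointed Hopf algebra with group of group-like
elements $G$. The graded Hopf algebra associated to its coradical filtration
is a bosonization $\gr H=B\#\K G$. The Yetter--Drinfel'd module $V=B(1)$ is
the \emph{infinitesimal braiding} of $H$, and $B$ contains the Nichols algebra
$\B(V)$.

If $\sigma$ is a normalized Hopf $2$-cocycle on a Hopf algebra $H_0$, the
\emph{cocycle deformation} $H_0^\sigma$ is the coalgebra $H_0$ with the
product $\sigma(a_1,b_1)\,a_2b_2\,\sigma^{-1}(a_3,b_3)$. When $H_0$ is graded,
we say that $\sigma$ is \emph{trivial in degree $0$} if it equals $\vn\ot\vn$
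on $H_0(0)\ot H_0(0)$.

\begin{theorem}[\cite{An1}, \cite{AG}]\label{lift}
If $G$ is abelian, then $\gr H=\B(V)\#\K G$, and $H$ is isomorphic to a
cocycle deformation of $\gr H$.
\end{theorem}

Let $G$ be abelian. Then $V$ has a basis $x_1,\dots,x_\theta$ which lifts to
elements of $H$, denoted by the same letters, with
$$
\Delta(x_i)=x_i\ot1+g_i\ot x_i,\qquad gx_ig^{-1}=\chi_i(g)x_i\quad(g\in G).
$$
The elements $x\in H$ with $\Delta(x)=x\ot1+g\ot x$ are the linear
combinations of $1-g$ and of the $x_i$ with $g_i=g$. Put
$$
q_{ij}=\chi_j(g_i),\qquad \tq_{ij}=q_{ij}q_{ji},\qquad
N_i=\operatorname{ord}q_{ii}\ge2.
$$
Let $\a_1,\dots,\a_\theta$ be the standard basis of $\mathbb Z^\theta$, and
let $\chi$ be the bicharacter with $\chi(\a_i,\a_j)=q_{ij}$. For
$\gamma=\sum\gamma_i\a_i$ write $g_\gamma=\prod g_i^{\gamma_i}$.

Two vertices $i\ne j$ are \emph{adjacent} if $\tq_{ij}\ne1$, and then
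$\tq_{ij}$ is the \emph{label} of the edge joining them. A vertex $i$ is
\emph{Cartan} if $\tq_{ij}$ is a power of $q_{ii}$ for every $j\neq i$. We say
that $V$ is of \emph{Cartan type} if all its vertices are Cartan.

Any two of the $x_i$ span a braided subspace with a finite-dimensional Nichols
algebra. So the following facts can be read off from Heckenberger's list in
rank two \cite[Table 1]{H1}.

\begin{lemm}\label{table} Let $V$ be of diagonal type with $\dim\B(V)<\infty$.

$(1)$ If all $q_{ij}$ have order prime to $6$, then $V$ is of Cartan type.

$(2)$ If $i\ne j$ and $q_{ii}=q_{ij}=q_{ji}=q_{jj}$, then $N_i$ is $2$ or $3$.

$(3)$ If the vertex $i$ is not Cartan, then $N_i\le5$. \hfill\qed
\end{lemm}

\subsection{Convex PBW-type basis and central elements}
Let $\Phi^+$ be the set of positive roots of $\B(V)$, listed in a convex
order, and put $N_\b=\operatorname{ord}\chi(\b,\b)$. The algebra $R$ below is
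Angiono's distinguished pre-Nichols algebra. It plays the part that the
positive half of $U_{r,s}(G_2)$ plays in \cite{HW}.

\begin{theorem}[\cite{An2}]\label{pbw}
There are a $\mathbb Z^\theta$-graded Hopf ideal $J$ of the braided Hopf
algebra $T(V)$, a subset $\mathcal O\subseteq\Phi^+$, and root vectors $x_\b$
of degree $\b$ in $R=T(V)/J$, with $x_{\a_i}=x_i$, such that the following
hold.

$(1)$ The ordered monomials $\prod x_\b^{n_\b}$, with $n_\b<N_\b$ for
$\b\notin\mathcal O$, form a basis of $R$. Moreover, $\a_i\in\mathcal O$ if
and only if $i$ is a Cartan vertex.

$(2)$ The elements $z_\b=x_\b^{N_\b}$ $(\b\in\mathcal O)$ satisfy
$z_\b a=\chi(N_\b\b,\gamma)\,az_\b$ for all $a\in R$ of degree $\gamma$. They
generate a braided Hopf subalgebra $Z$, and $\B(V)=R/RZ^+$.

$(3)$ If $V$ is of Cartan type, then $\mathcal O=\Phi^+$ and $R$ has a
filtration whose associated graded algebra is a quantum affine space. In
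particular, $R$ is a domain.
\end{theorem}

If all $q_{ij}$ have order prime to $6$, then one can take $J$ to be the ideal
generated by the quantum Serre relations
$(\operatorname{ad}x_i)^{1-a_{ij}}(x_j)$, where $(a_{ij})$ is the Cartan
matrix of $V$. See \cite[Sections 2 and 5]{AS}.

\subsection{Galois actions}
Let $F\supseteq\K$ be a field, and let $D$ be a finite-dimensional division
$F$-algebra on which a finite-dimensional Hopf $\K$-algebra $H$ acts
$F$-linearly. Put $Q=D^H$. Then $D$ is a simple $D\#H$-module whose commutant
consists of the right multiplications by $Q$. By the density theorem,
$D\#H\to\operatorname{End}(D_Q)$ is onto. Hence
\begin{equation}\label{bound}
[D:Q]\le\dim H,
\end{equation}
with equality if and only if $D\#H$ acts faithfully on $D$. Equality means
that $D/Q$ is an $H^*$-Galois extension \cite[Section 8.3]{M}, and we then
call the action \emph{Galois}. In this case $D\#H$ is a simple algebra, and
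the action of $H$ is faithful, hence inner faithful.

\begin{defi}
We call $H$ \emph{realizable} if it has a Galois action on some $D$ as above.
\end{defi}

\section{Galois actions in Cartan type}

This section is devoted to the following theorem.

\begin{theorem}\label{cartan}
Let $H$ be a finite-dimensional pointed Hopf algebra with an abelian group of
group-like elements and an infinitesimal braiding of Cartan type. Then $H$ has
a Galois action on a central division algebra.
\end{theorem}

We prove it by three lemmas. For use in Section 4 we carry along a finite
group $G$ of Hopf automorphisms, and write $H\rtimes G$ for the smash product
Hopf algebra $H\#\K G$.

\subsection{The graded case}
Inner faithful actions of the bosonizations themselves were first constructed
in \cite{EN}. We need Galois actions, in an equivariant form.

\begin{lemm}\label{graded}
Let $H_0=\B(V)\#\K A$ be finite-dimensional, with $A$ abelian and $V$ of
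Cartan type. Let a finite group $G$ act on $H_0$ by graded Hopf automorphisms.
Assume that $G=1$ or that $|A|$ is prime to $6$. Then $H_0\rtimes G$ is
realizable.
\end{lemm}

\begin{proof}
We have $H_0^*=\B(W)\#\K\widehat A$, where $\widehat A$ is the character group
and $W=V^*$ has the same Dynkin diagram as $V$. Let $y_1,\dots,y_\theta$ be a
basis of $W$ as in Section 2, with degrees $a_i\in\widehat A$. The group $G$
acts on $H_0^*$. If $G\ne1$, the lines $\K y_i$ are pairwise nonisomorphic
Yetter--Drinfel'd modules by Lemma \ref{table} (2), so $G$ permutes them.

Let $L$ be the free abelian group on the $G$-set
$\{1,\dots,\theta\}\sqcup\widehat A$. Map it onto $\widehat A$ by
$i\mapsto a_i$ and $a\mapsto a$. Let $L$ act on $W$ through this map, and give
$y_i$ the degree $i\in L$. This makes $W$ a Yetter--Drinfel'd module over $L$
with the same braiding. Let $R$ be the algebra of Theorem \ref{pbw} for $W$,
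and consider the Hopf algebra surjection
$$
\pi:U=R\#\K L\longrightarrow H_0^*.
$$
The algebra $U$ is an iterated skew Laurent extension of the domain $R$, so it
is a domain. The group $G$ acts on $U$ by Hopf automorphisms, because for
$G\ne1$ the algebra $R$ is defined by the quantum Serre relations. The map
$\pi$ is $G$-equivariant.

Regard $U$ as a right $H_0^*$-comodule algebra via $(\mathrm{id}\ot\pi)\Delta$,
and let $C$ be the subalgebra of central coinvariant elements. It is
$G$-stable. Let $e$ be the exponent of $A$. By Theorem \ref{pbw} (2), $C$
contains the elements $z_\b^e$ $(\b\in\Phi^+)$, and it also contains the
$e$th powers of the elements of $L$. By Theorem \ref{pbw} (1), $U$ is a
finitely generated $C$-module. Let $F_1$ be the field of fractions of $C$.
Then $D_1=U\ot_CF_1$ is a domain of finite dimension over $F_1$, hence a
division algebra.

The coaction extends to $D_1$ and defines an $F_1$-linear action of $H_0$,
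with ring of invariants $Q_1$. The canonical map
$D_1\ot_{Q_1}D_1\to D_1\ot H_0^*$ sends $dS(u_1)\ot u_2$ to $d\ot\pi(u)$, for
$d\in D_1$ and $u\in U$. So it is onto, and $[D_1:Q_1]\ge\dim H_0$. By
\eqref{bound}, equality holds.

Finally, let $E=F_1(t_g\mid g\in G)$ be a rational function field, with $G$
acting on $F_1$ and permuting the variables by translation. Then
$D=D_1\ot_{F_1}E$ is a division algebra. The Hopf algebra $H_0\rtimes G$ acts
on it, linearly over $F=E^G$, and $[D:F]<\infty$. Put
$Q=D^{H_0}=Q_1\ot_{F_1}E$. Since $G$ acts faithfully on the central subfield
$E$ of $Q$, Galois descent gives $[Q:Q^G]=|G|$. Therefore
$[D:Q^G]=|G|\dim H_0$, as required.
\end{proof}

\subsection{Deformation of Galois actions}
The next lemma does not assume that $H_0$ is pointed.

\begin{lemm}\label{deform}
Let $H_0=\bigoplus_{n\ge0}H_0(n)$ be a finite-dimensional graded Hopf algebra,
and let $\sigma$ be a Hopf $2$-cocycle on $H_0$ which is trivial in degree
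$0$. If $H_0$ is realizable, then so is $H_0^\sigma$.
\end{lemm}

\begin{proof}
Multiplication by $t^n$ in degree $n$ is a Hopf automorphism of
$H_0\ot\K((t))$. Pulling $\sigma$ back along it gives the cocycle
$$
\sigma_t(a,b)=t^{m+n}\sigma(a,b),\qquad a\in H_0(m),\ b\in H_0(n).
$$
Thus the Hopf $\K((t))$-algebra $\mathcal H=(H_0\ot\K((t)))^{\sigma_t}$ is
isomorphic to $H_0^\sigma\ot\K((t))$. Both $\sigma_t$ and $\sigma_t^{-1}$ take
values in $\K[t]$ on $H_0\ot H_0$, and both reduce to $\vn\ot\vn$ modulo $t$.

Take a Galois action of $H_0$ on a finite-dimensional division $F$-algebra
$D_0$. The smash product $T=D_0\#H_0$ is a right $H_0$-comodule algebra, with
coaction $\delta=\mathrm{id}\ot\Delta$ and coinvariants $D_0$. Define a new
product on $T[[t]]$ by
$$
s*s'=s_0s_0'\,\sigma_t^{-1}(s_1,s_1').
$$
It is associative and $F[[t]]$-bilinear, and it agrees with the old product
modulo $t$. It also agrees with the old product when one factor lies in
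$D_0[[t]]$. The algebra $\mathcal T=(T((t)),*)$ is a right
$\mathcal H$-comodule algebra via $\delta$. Its algebra of coinvariants is
$D=D_0((t))$, a division algebra of finite dimension over $F((t))$.

Since the action is Galois, $T$ is a finite-dimensional simple $F$-algebra. It
is separable, because the characteristic is $0$, so its second Hochschild
cohomology vanishes. By \cite{G} there is an isomorphism of $F[[t]]$-algebras
$$
\psi:(T[[t]],*)\longrightarrow T[[t]],\qquad
\psi\equiv\mathrm{id}\pmod t.
$$
Let $M$ be the faithful $T[[t]]$-module $D_0[[t]]$, viewed as a module over
$(T[[t]],*)$ through $\psi$. Let $m\in M$ be the element $1$. The
$F[[t]]$-linear maps
$$
D_0[[t]]\to M,\quad d\mapsto dm,\qquad\qquad
\Psi:T[[t]]\to M\ot H_0,\quad s\mapsto s_0m\ot s_1,
$$
reduce modulo $t$ to the identity maps of $D_0$ and $D_0\ot H_0$. Hence both
are bijective.

Now invert $t$, and put $\mathcal M=M[t^{-1}]$. The bijection
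$\Psi:\mathcal T\to\mathcal M\ot_{\K((t))}\mathcal H$ is
$\mathcal H$-colinear, and it satisfies $\Psi(s*s')=\delta(s)\Psi(s')$. Define
$$
\jmath:\mathcal H\to\mathcal T,\qquad \jmath(h)=\Psi^{-1}(m\ot h).
$$
This map is colinear and unital. It is also multiplicative, since
$$
\Psi(\jmath(h)*\jmath(h'))=\delta(\jmath(h))(m\ot h')=m\ot hh'.
$$
A comodule algebra that receives a comodule algebra map from $\mathcal H$ is a
smash product \cite[Section 7.2]{M}. More precisely,
$h\cdot d=\jmath(h_1)*d*\jmath(Sh_2)$ makes $D$ an $\mathcal H$-module
algebra, and $d\#h\mapsto d*\jmath(h)$ is an algebra isomorphism
$D\#\mathcal H\to\mathcal T$. The action is $F((t))$-linear.

Applying $\mathrm{id}\ot\vn$ to $\Psi(\jmath(h))=m\ot h$ gives
$\jmath(h)m=\vn(h)m$. So $d\mapsto dm$ is an isomorphism of
$D\#\mathcal H$-modules $D\to\mathcal M$. As $\mathcal M$ is faithful, so is
$D$. Since $D\#\mathcal H\cong D\#H_0^\sigma$, the action of $H_0^\sigma$ on
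$D$ is Galois.
\end{proof}

\begin{lemm}\label{equiv}
Let $H$ be a finite-dimensional pointed Hopf algebra with an abelian group of
group-like elements, and let a finite group $G$ act on $H$ by Hopf
automorphisms. Then $H\rtimes G\cong(\gr H\rtimes G)^{\widehat\sigma}$ for a
cocycle $\widehat\sigma$ which is trivial in degree $0$.
\end{lemm}

\begin{proof}
Put $H_0=\gr H$. If $\sigma$ is trivial in degree $0$, then the product of
$H_0^\sigma$ differs from that of $H_0$ by terms of lower degree. Hence
$\gr(H_0^\sigma)=H_0$. Let $\mathcal X$ be the set of pairs $(\sigma,f)$,
where $\sigma$ is a cocycle on $H_0$, trivial in degree $0$, and
$f:H_0^\sigma\to H$ is a Hopf isomorphism with $\gr f=\mathrm{id}$.

The set $\mathcal X$ is not empty. Indeed, $H\cong H_0^{\rho}$ for some
cocycle $\rho$, by Theorem \ref{lift}. Let $\rho_0$ be the degree $0$ part of
$\rho$. It is a cocycle, and $H_1=H_0^{\rho_0}$ is coradically graded. The
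cocycle $\rho*\rho_0^{-1}$ on $H_1$ is trivial in degree $0$, and it deforms
$H_1$ into $H_0^\rho\cong H$. Passing to associated graded Hopf algebras gives
an isomorphism $H_1\cong H_0$. Transporting $\rho*\rho_0^{-1}$ along it gives
a point of $\mathcal X$.

Let $\mathcal U$ be defined like $\mathcal X$, with $H_0$ in place of $H$. The
rule
$$
(\sigma,f)(\tau,u)=\bigl((\sigma\circ(u\ot u))*\tau,\ fu\bigr)
$$
makes $\mathcal U$ a group and defines a right action of $\mathcal U$ on
$\mathcal X$. The action is simply transitive: the unique element taking
$(\sigma,f)$ to $(\sigma',f')$ is given by $u=f^{-1}f'$ and
$\tau=(\sigma^{-1}\circ(u\ot u))*\sigma'$.

Let $(\tau,u)$ act on $H_0$ by $u$, and on $H_0\ot H_0$ by
$a\ot b\mapsto u(a_1)\ot u(b_1)\,\tau(a_2,b_2)$. This is a faithful
representation by operators which induce the identity on the associated graded
spaces. Its image is defined by polynomial equations. So $\mathcal U$ is a
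unipotent algebraic group.

The group $G$ acts compatibly on $\mathcal U$ and $\mathcal X$ by transport of
structure. The derived series of $\mathcal U$ is $G$-stable, and its quotients
are $\K$-vector spaces, so $H^1(G,\mathcal U)$ is trivial. Hence $G$ fixes a
point $(\sigma,f)\in\mathcal X$. Then
$\widehat\sigma(a\#g,b\#h)=\sigma(a,g(b))$ is a cocycle on $H_0\rtimes G$,
trivial in degree $0$, and
$(H_0\rtimes G)^{\widehat\sigma}=H_0^\sigma\rtimes G\cong H\rtimes G$.
\end{proof}

Lemmas \ref{graded}, \ref{deform} and \ref{equiv} together give the following
statement. Its case $G=1$ is Theorem \ref{cartan}.

\begin{prop}\label{smash}
Let $H$ be as in Theorem \ref{cartan}, with group of group-like elements $A$,
and let a finite group $G$ act on $H$ by Hopf automorphisms. If $G=1$ or $|A|$
is prime to $6$, then $H\rtimes G$ is realizable. \hfill\qed
\end{prop}

\section{Pointed Hopf algebras of dimension prime to $6$}

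We now allow nonabelian groups. We use the following theorem of
Andruskiewitsch, Heckenberger and Vendramin \cite{AHV}: \emph{if $G$ is a
finite group of odd order and $V$ is a Yetter--Drinfel'd module over $G$ with
$\dim\B(V)<\infty$, then the braiding of $V$ is of diagonal type.} The
\emph{support} of $V=\bigoplus_gV_g$ is the set of $g\in G$ with $V_g\ne0$.

\begin{lemm}\label{support}
If $|G|$ is prime to $6$ and $\dim\B(V)<\infty$, then the support of $V$
generates an abelian normal subgroup $A$ of $G$, and $V$ is of Cartan type.
\end{lemm}

\begin{proof}
Choose a basis $v_i$ of $V$ in which the braiding is
$v_i\ot v_j\mapsto q_{ij}v_j\ot v_i$. The braiding also sends $v\ot w$ to
$gw\ot v$ for $v\in V_g$. Hence, if $v_i$ has a nonzero component in $V_g$,
then $g$ acts on $V$ by $v_j\mapsto q_{ij}v_j$. So the elements of the support
act on $V$ by commuting operators.

Let $g,h$ lie in the support, and put $g'=hgh^{-1}$. Then $g$ and $g'$ act on
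$V$ by the same operator. Choose $0\ne v\in V_g$ with $gv=qv$, and put
$v'=hv\in V_{g'}$. Both $g$ and $g'$ multiply $v$ and $v'$ by $q$. If
$g'\ne g$, then $v$ and $v'$ span a two-dimensional braided subspace all of
whose braiding coefficients equal $q$. This contradicts Lemma \ref{table} (2),
since the order of $q$ divides $|G|$. Thus $A$ is abelian. It is normal
because the support is stable under conjugation. The last claim is Lemma
\ref{table} (1).
\end{proof}

\begin{theorem}\label{main}
Every finite-dimensional pointed Hopf algebra of dimension prime to $6$ has a
Galois, and hence inner faithful, action on a central division algebra.
\end{theorem}

\begin{proof}
Let $H$ be such a Hopf algebra, and write $\gr H=B\#\K G$ and $V=B(1)$. The
order of $G$ divides $\dim H$, so Lemma \ref{support} applies. The iterated
coproduct embeds $B(n)$ in $V^{\ot n}$, so the support of $B$ lies in $A$.
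Thus $B\#\K A$ is a Hopf subalgebra of $\gr H$ with an abelian group of
group-like elements. Theorem \ref{lift} gives $B=\B(V)$.

Let $H'\subseteq H$ be the subalgebra generated by $A$ and by all $x$ with
$\Delta(x)=x\ot1+g\ot x$ for some $g\in A$. It is a pointed Hopf subalgebra
with group $A$, and it is stable under conjugation by $G$. Since $\gr H'$
contains $V$, we have $\gr H'=\B(V)\#\K A$. By Proposition \ref{smash}, the
Hopf algebra $\widetilde H=H'\rtimes G$ has a Galois action on some $D$.

Multiplication $\widetilde H\to H$ is a Hopf algebra map. It is onto, because
$G$ and $V$ generate $\gr H$. The group-like elements $a^{-1}\#a$ $(a\in A)$
form a group $N\cong A$, which centralizes $H'$, is normalized by $G$, and
maps to $1\in H$. Since $\dim\widetilde H=|N|\dim H$, we get
$H=\widetilde H/\widetilde H(\K N)^+$. So $H$ acts on the division algebra
$D^N$, with invariants $D^{\widetilde H}$. By \eqref{bound},
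$$
[D:D^N]\le|N|,\qquad [D^N:D^{\widetilde H}]\le\dim H.
$$
The product of the two left-hand sides is $\dim\widetilde H=|N|\dim H$. Hence
both inequalities are equalities, and the action of $H$ on $D^N$ is Galois.
\end{proof}

For instance, the Hopf algebras $\mathfrak u_{r,s}(G_2)$ of \cite{HW} are
pointed of dimension $\ell^{16}$, so we obtain

\begin{coro}
If $\ell$ is prime to $6$, then $\mathfrak u_{r,s}(G_2)$ has a Galois action
on a central division algebra. \hfill\qed
\end{coro}

\section{Braidings of non-Cartan type}

In this section $H$ is a finite-dimensional pointed Hopf algebra with abelian
group $G$, and the notation is that of Section 2.

\subsection{A necessary condition}
We begin with a Skolem--Noether argument of a familiar kind (compare
\cite{EN, BM}).

\begin{lemm}\label{inner}
Let $H$ act on a central division algebra $D$. Then there are $c_i\in D$ such
that, for all $g\in G$ and $a\in D$,
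\begin{equation}\label{ad}
g(c_i)=\chi_i(g)c_i,\qquad x_i\cdot a=c_ia-g_i(a)c_i.
\end{equation}
If the action is inner faithful, then every $c_i$ is nonzero.
\end{lemm}

\begin{proof}
Write $x=x_i$ and $g=g_i$. For $z$ in the center $Z(D)$, comparing
$x\cdot(za)$ with $x\cdot(az)$ gives
$$
(x\cdot z)a-g(a)(x\cdot z)=(z-g(z))(x\cdot a).
$$
If $g(z)\ne z$ for some $z$, the second formula in \eqref{ad} holds with
$c_i=(z-g(z))^{-1}(x\cdot z)$. Otherwise $g$ is conjugation by some $u\in D$,
and the identity above shows that $x\cdot z\in uZ(D)$. Then $g$ fixes
$x\cdot z$. But $g(x\cdot z)=q_{ii}\,x\cdot z$, so $x\cdot z=0$. Thus
$a\mapsto u^{-1}(x\cdot a)$ is a $Z(D)$-linear derivation. It is inner, which
again gives the second formula.

That formula remains true if $c_i$ is replaced by $\chi_i(h)^{-1}h(c_i)$ with
$h\in G$. Averaging over $h$ gives the first formula. Finally, $x_i$ generates
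a nonzero Hopf ideal, so it cannot act by zero in an inner faithful action.
\end{proof}

Let $\varphi:T(V)\#\K G\to D\#\K G$ be the algebra map with
$\varphi(x_i)=c_i$ and $\varphi(g)=g$. Then \eqref{ad} says that
\begin{equation}\label{adj}
u\cdot a=\varphi(u_1)\,a\,\varphi(Su_2),\qquad u\in T(V)\#\K G.
\end{equation}
In particular, a primitive element $r$ of degree $\gamma$ in the braided Hopf
algebra $T(V)$ acts by
\begin{equation}\label{prim}
r\cdot a=\varphi(r)a-g_\gamma(a)\varphi(r).
\end{equation}
Taking $a=\varphi(r)$, we see that
\begin{equation}\label{vanish}
\text{if $r$ acts by zero and $\chi(\gamma,\gamma)\ne1$, then
$\varphi(r)=0$.}
\end{equation}

\begin{prop}\label{nec}
If $H$ acts inner faithfully on a central division algebra, then
$\tq_{ij}^{\,N_iN_j}=1$ for all $i\ne j$.
\end{prop}

\begin{proof}
The element $x_i^{N_i}$ is primitive in $T(V)$. No $x_j$ has
$(g_j,\chi_j)=(g_i^{N_i},\chi_i^{N_i})$, since this would give $q_{jj}=1$. So
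in $H$ we have $x_i^{N_i}=\mu_i(1-g_i^{N_i})$, where $\mu_i\in\K$ is zero
unless $\chi_i^{N_i}$ is trivial. Put $z_i=c_i^{N_i}-\mu_i$. It is a
$G$-eigenvector with character $\chi_i^{N_i}$, and \eqref{prim} gives
$z_ia=g_i^{N_i}(a)z_i$ for all $a\in D$.

If $z_i$ were zero, then $c_i$ would be algebraic over $\K$, hence a scalar.
This is impossible, because $g_i(c_i)=q_{ii}c_i$ and $c_i\neq0$. Now
$z_iz_j=q_{ij}^{N_iN_j}z_jz_i=\tq_{ij}^{\,N_iN_j}z_iz_j$, and the claim
follows.
\end{proof}

\subsection{Actions on quantum tori}
In the opposite direction we have the following result. Its proof uses
Feigin's homomorphism into a quantum affine space (see \cite{IM}).

\begin{theorem}\label{torus}
Let $H=\B(V)\#\K G$, and assume that no two non-Cartan vertices are adjacent.
Then $H$ acts inner faithfully on a quantum torus whose parameters are roots
of unity, and on its central division algebra of fractions.
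\end{theorem}

\begin{proof}
Number the vertices so that the non-Cartan ones are $1,\dots,m$. Let
$\psi_1,\dots,\psi_n$ generate the character group of $G$. Let $P$ be the
quantum torus on generators $c_1,\dots,c_\theta,w_1,\dots,w_n$, where the
$w_l$ commute with each other and
$$
c_ic_j=q_{ij}c_jc_i\quad(i<j),\qquad c_iw_l=\psi_l(g_i)w_lc_i.
$$
Let $G$ act on $c_i$ by $\chi_i$ and on $w_l$ by $\psi_l$. Then \eqref{adj}
makes $P$ a module algebra over $T(V)\#\K G$. Let $a$ be a Laurent monomial in
which $c_j$ has exponent $\gamma_j$. A direct computation gives
\begin{equation}\label{shift}
x_i\cdot a=(1-\kappa_i(\gamma))\,c_ia,\qquad
\kappa_i(\gamma)=q_{ii}^{\gamma_i}\prod_{j<i}\tq_{ij}^{\,\gamma_j}.
\end{equation}
For $i\le m$ the hypothesis gives $\kappa_i(\gamma)=q_{ii}^{\gamma_i}$. For
$i>m$ the vertex is Cartan, so $\kappa_i(\gamma)$ is again a power of
$q_{ii}$.

\smallskip
\emph{Step 1: long words act by zero.} Consider a word in the $x_i$ that does
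not kill $a$, and let $n_i$ be the number of letters $x_i$ in it. Each letter
$x_i$ multiplies $\kappa_i$ by $q_{ii}$, and the letters $x_j$ with $j>i$ do
not change $\kappa_i$. By \eqref{shift}, a stretch of the word containing no
$x_j$ with $j<i$ contains at most $N_i-1$ letters $x_i$. Hence
$$
n_i\le(N_i-1)(1+n_1+\dots+n_{i-1}),
$$
so the length of the word is bounded independently of $a$. For $i\le m$ no
other letter changes $\kappa_i$, so in fact $n_i<N_i$.

\smallskip
\emph{Step 2: the ideal $J$ of Theorem \ref{pbw} acts by zero.} Call
$\gamma\in\mathbb N^\theta$ \emph{small} if $\gamma_i<N_i$ for all $i\le m$.
By Step 1, $T(V)_\gamma$ acts by zero unless $\gamma$ is small.

Let $R_i$ be the quotient braided Hopf algebra $R/(x_j\mid j\ne i)$. By
Theorem \ref{pbw} (1), it is $\K[x_i]/(x_i^{N_i})$ for $i\le m$, and $\K[x_i]$
for $i>m$. The iterated coproduct, followed by the projections, is an algebra
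map from $R$ to the braided tensor product $R_\theta\ot\cdots\ot R_1$. This
tensor product is the subalgebra $\K\langle c_1,\dots,c_\theta\rangle$ of $P$
modulo the ideal $(c_1^{N_1},\dots,c_m^{N_m})$, and the map sends $x_i$ to
$c_i$. That ideal vanishes in small degrees. Hence $\varphi(J_\gamma)=0$ for
small $\gamma$.

Now let $r\in J_\gamma$ with $\gamma$ small. Since $J$ is a graded Hopf ideal,
every term of \eqref{adj} for $u=r$ contains a factor from
$\varphi(J_{\gamma'})$ with $\gamma'$ small. So $r$ acts by zero. Thus
$R\#\K G$ acts on $P$.

\smallskip
\emph{Step 3: the elements $z_\b$ act by zero.} We use induction on their
total degree. As $Z$ is a graded braided Hopf subalgebra, the induction
hypothesis shows that $z_\b$ acts by an operator $\partial$ with
$$
\partial(ab)=\partial(a)b+g(a)\partial(b),\qquad g=g_\b^{N_\b}.
$$
The operator $\partial$ commutes with $g$, because $\chi(N_\b\b,N_\b\b)=1$. It
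is nilpotent by Step 1. Suppose that $\partial\ne0$. Take the largest $k\ge1$
with $\partial^k\ne0$, and an element $a$ with $\partial^ka\ne0$. Then
$$
0=\partial^{2k}(a^2)=\binom{2k}{k}\,g^k(\partial^ka)\,\partial^ka,
$$
which is impossible in a domain of characteristic $0$. So $Z^+$ acts by zero,
and $H$ acts on $P$ by Theorem \ref{pbw} (2).

\smallskip
\emph{Step 4: the action is inner faithful.} A nonzero Hopf ideal of a pointed
Hopf algebra contains a nonzero skew-primitive element \cite[Chapter 5]{M}. It
is also stable under multiplication and conjugation by $G$. So it contains an
element $1-g$ with $g\ne1$, or a nonzero element $\sum\lambda_ix_i$. The first
acts nontrivially on some $w_l$. The coefficient of $c_j^2$ in
$(\sum\lambda_ix_i)\cdot c_j$ is $\lambda_j(1-q_{jj})$, so the second acts
nontrivially as well.

Finally, let $e$ be the exponent of $G$. The $e$th powers of the generators of
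$P$ are central and $H$-invariant. So the action extends to the division
algebra of fractions of $P$, which is finite over its center.
\end{proof}

By Lemma \ref{table} (3), two non-Cartan vertices $i,j$ satisfy $N_iN_j\le25$.
Proposition \ref{nec} and Theorem \ref{torus} therefore give

\begin{coro}\label{iff}
Let $H=\B(V)\#\K G$ be finite-dimensional, with $G$ abelian. Assume that no
edge joining two non-Cartan vertices has a label of order at most $25$. Then
$H$ acts inner faithfully on a central division algebra if and only if no two
non-Cartan vertices are adjacent. \hfill\qed
\end{coro}

\section{The primes $2$ and $3$}

We show that neither prime can be admitted in Theorem \ref{main}, even for
abelian groups and inner faithful actions.

For the prime $2$, take $G=(\mathbb Z/8)^2$, $q_{11}=q_{22}=-1$, $q_{21}=1$,
and $q_{12}$ of order $8$. By \cite[Table 1]{H1}, $\B(V)$ is
finite-dimensional, and $\B(V)\#\K G$ has dimension a power of $2$. It
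violates the condition of Proposition \ref{nec}.

The prime $3$ needs a finer argument. Let $q$ have order $27$, and put
$\zeta=q^9$ and
$$
q_{11}=\zeta,\qquad q_{12}=q^{-1},\qquad q_{21}=1,\qquad q_{22}=q.
$$
The Nichols algebra of this matrix is finite-dimensional \cite[Table 1]{H1}.
Let $\mathfrak u$ be the corresponding Drinfel'd double \cite{H2}, presented
in the same way as $\mathfrak u_{r,s}(G_2)$. It is generated by commuting
group-like elements $\om_i,\om_i'$ of order $27$ and by elements $e_i,f_i$
$(i=1,2)$, with
\begin{gather*}
\om_ie_j\om_i^{-1}=q_{ij}e_j,\qquad \om_i'e_j\om_i'^{-1}=q_{ji}^{-1}e_j,
\qquad [e_i,f_j]=\delta_{ij}(\om_i-\om_i'),\\
\Delta(e_i)=e_i\ot1+\om_i\ot e_i,\qquad \Delta(f_i)=1\ot f_i+f_i\ot\om_i'.
\end{gather*}
The group-like elements act on $f_j$ by the inverse scalars. The $e_i$ satisfy
the relations of the Nichols algebra, and the $f_i$ those of its dual. The
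Hopf algebra $\mathfrak u$ is pointed, and its dimension is a power of $3$.

\begin{theorem}\label{three}
The Hopf algebra $\mathfrak u$ has no inner faithful action on a central
division algebra, while $\gr\mathfrak u$ has one.
\end{theorem}

\begin{proof}
The Dynkin diagram of $\gr\mathfrak u$ has two components, and each contains
exactly one non-Cartan vertex. So Theorem \ref{torus} applies to
$\gr\mathfrak u$.

Suppose that $\mathfrak u$ acts inner faithfully on a central division algebra
$D$. Put $x_1=e_1$, $x_2=e_2$ and $x_3=f_1\om_1'^{-1}$, so that $g_1=\om_1$,
$g_2=\om_2$, $g_3=\om_1'^{-1}$ and $\chi_3=\chi_1^{-1}$. The relations above
give
\begin{equation}\label{link}
x_3x_2-q_{32}x_2x_3=0,\qquad x_3x_1-\zeta x_1x_3=\zeta(1-g_1g_3).
\end{equation}
Let $c_1,c_2,c_3$ be the nonzero elements given by Lemma \ref{inner}. We claim
that $x_3\cdot c_2=0$ and $x_1\cdot c_2=0$. Granting this, the second relation
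in \eqref{link} gives $(1-g_1g_3)\cdot c_2=0$. But
$\chi_2(g_1g_3)=q_{12}q_{21}=q^{-1}\ne1$, which is a contradiction.

Since $\tq_{23}=1$, the element $x_3x_2-q_{32}x_2x_3$ is primitive in $T(V)$.
It acts by zero, and $\chi(\a_2+\a_3,\a_2+\a_3)=q\zeta^{-1}\ne1$. By
\eqref{vanish}, $x_3\cdot c_2=c_3c_2-q_{32}c_2c_3=0$.

It remains to prove that $x_1\cdot c_2=0$. Since $x_1^3=0$, formula
\eqref{prim} gives $c_1^3a=g_1^3(a)c_1^3$ for all $a\in D$. Hence the
automorphism $\tau(a)=g_1^{-1}(c_1ac_1^{-1})$ satisfies $\tau^3=1$. It
commutes with the group-like elements. Write $c_2=b_0+b_1+b_2$ with
$\tau(b_n)=\zeta^nb_n$, and put $p=q^{-1}$. Then
$$
c_1b_n=\zeta^np\,b_nc_1.
$$
The quantum Serre element $x_2^2x_1-(1+q)x_2x_1x_2+q\,x_1x_2^2$ is primitive
in $T(V)$ and acts by zero. Its degree $\gamma=\a_1+2\a_2$ has
$\chi(\gamma,\gamma)=\zeta q^2\ne1$. By \eqref{vanish}, it vanishes when
$c_1,c_2$ are substituted for $x_1,x_2$. Moving $c_1$ to the right and
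cancelling it, we get
$$
\sum_{m,n=0}^2\bigl(1-(1+p)\zeta^n+p\,\zeta^{m+n}\bigr)\,b_mb_n=0.
$$
The three $\tau$-eigencomponents of this equation are
$$
b_1b_2=\zeta b_2b_1,\qquad b_0b_1-p\,b_1b_0=\lambda b_2^2,\qquad
b_0b_2-p\,b_2b_0=\mu b_1^2,
$$
where $\lambda=\zeta^2(1-p\zeta^2)$ and $\mu=\zeta(1-p\zeta)$ are nonzero.
Moving $b_0$ to the right in $b_0(b_1b_2-\zeta b_2b_1)=0$ gives
$$
\lambda(1-\zeta p)\,b_2^3+\mu(p-\zeta)\,b_1^3=0.
$$
Both coefficients are nonzero, so $b_2^3=\nu^3b_1^3$ for some $\nu\in\K^*$. As
$b_1b_2=\zeta b_2b_1$, the quantum binomial formula gives
$(b_2-\nu b_1)^3=b_2^3-\nu^3b_1^3=0$. Hence $b_2=\nu b_1$. Since $b_1$ and
$b_2$ lie in different eigenspaces of $\tau$, both are zero. Therefore
$c_2=b_0$ and $x_1\cdot c_2=c_1b_0-p\,b_0c_1=0$. This proves the claim and the
theorem.
\end{proof}

\begin{remark}
By Lemma \ref{equiv}, $\mathfrak u$ is a deformation of $\gr\mathfrak u$ by a
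cocycle which is trivial in degree $0$. So Lemma \ref{deform} becomes false if
Galois actions are replaced by inner faithful ones. This is why Section 3
works with Galois actions throughout.
\end{remark}

\bigskip
\end{document}
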